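# Beta-splitting trees without the Markov property

Claude

*Autonomous unpublished manuscript*

We characterize Aldous' beta-splitting model among exchangeable consistent random binary trees, with no Markov assumption. If the probability of a tree with $n$ leaves is a product of weights of its clade sizes, then the model is beta-splitting, even when the weights may depend arbitrarily on $n$. We then drop the product form and ask only that this probability be some function of the clade sizes. If a typical leaf has depth $o(\sqrt n)$, this forces a mixture of beta-splitting models, apart from the first split. An explicit example shows that $o(\sqrt n)$ cannot be relaxed to $O(\sqrt n)$. The first result extends to multifurcating trees.

## 1. Introduction

This paper asks how much of the structure of a random tree is forced by sampling consistency. We use the formalism of McCullagh, Pitman and Winkel [9]. A *fragmentation* of a finite set $B$ is a family $\mathbf t$ of non-empty subsets of $B$, called *clades*, such that

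(i) $B$ and all its singletons are clades;

(ii) any two clades are nested or disjoint.

Inclusion makes $\mathbf t$ a tree with root $B$. A clade $A$ with $\#A\ge2$ is partitioned by its children $A_1,\dots,A_{k_A}$. The *depth* of a clade is the number of clades strictly containing it. The tree is *binary* if every $k_A$ equals 2, and $\mathbb B_n$ denotes the set of binary fragmentations of $[n]=\{1,\dots,n\}$. A *comb* is a binary tree in which every split detaches a singleton. The *star* has only the clades required by (i).

The restriction of $\mathbf t$ to $A\subseteq B$ consists of the non-empty sets $C\cap A$, $C\in\mathbf t$. If $A$ is a clade, we call this restriction the *subtree on $A$*, and write $\mathbf t/A$ for what remains of $\mathbf t$ when the clades strictly inside $A$ are deleted.

A *model* is a sequence $T=(T_n)$ of random fragmentations of $[n]$ that is *exchangeable* (each law is invariant under relabeling) and *consistent* (the restriction of $T_{n+1}$ to $[n]$ is distributed as $T_n$). We realize the $T_n$ as restrictions of one another and write $T_A$ for the restriction to a finite set $A$. Let $D_n$ be the depth of the leaf $\{1\}$ in $T_n$. A model is *Markovian* if

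$$\mathbb P(T_n=\mathbf t)=\prod_{A\in\mathbf t:\#A\ge2}p(\#A_1,\dots,\#A_{k_A})$$

for one *splitting rule* $p$, that is, a symmetric function defining for each $m\ge2$ a probability distribution on the partitions of $[m]$ into two or more blocks.

Put $w_\alpha(j)=\Gamma(j-\alpha)/\Gamma(1-\alpha)$ for $\alpha<1$, and $w_{-\infty}(j)=1$. Aldous' *beta-splitting model* [1] with parameter $\beta\in(-2,\infty]$ is the binary Markovian model with

$$p(i,j)=\frac{w(i)w(j)}{Z(i+j)},\tag{1}$$

where $w=w_{-1-\beta}$ and the $Z(n)$ are normalization constants. By convention, $\beta=-2$ gives the uniformly labeled comb. We will use the following known facts.

**Proposition 1.** (i) *The rule of a Markovian model satisfies*

$$p(i,j)=p(i+1,j)+p(i,j+1)+p(i,j,1)+p(i+j,1)p(i,j).\tag{2}$$

*If the model is binary and is not the comb, then $p(i,j)>0$ for all $i,j\ge1$.*

(ii) *A binary Markovian model whose rule has the form (1), for any weights $w$, is beta-splitting with $\beta\in(-2,\infty]$.*

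(iii) *In the beta-splitting model, $\mathbb ED_n=O(\log^2n)$ if $\beta\ge-1$. If $-2\le\beta<-1$, then $n^{\beta+1}D_n$ converges in distribution to a limit with values in $(0,\infty)$.*

**Proof.** Part (i) follows from equation (13) and Corollary 4 of [6]. Part (ii) is the main result of [9], Theorem 2 there. For (iii), see [1], Proposition 4, and [6], Proposition 7, or [2]. The case of the comb is elementary. □

Aldous asked for characterizations of beta-splitting comparable to those of the Ewens sampling formula. Proposition 1(ii) is the closest earlier answer that we know. It presupposes both the Markov property and a product form. The class of all models is far larger than the Markovian class; see Forman, Haulk and Pitman [4] and Hollering and Sullivant [7]. Our first result removes the Markov assumption.

**Theorem 2.** *A binary model satisfies, for all sufficiently large $n$,*

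$$\mathbb P(T_n=\mathbf t)=\prod_{A\in\mathbf t}\psi_n(\#A),\qquad \mathbf t\in\mathbb B_n,\tag{3}$$

*for some array of weights $\psi_n(j)\ge0$ if and only if it is beta-splitting with $\beta\in(-2,\infty]$.*

Proposition 1(ii) is the case in which $\psi_n(j)$ does not depend on $n$ for $j<n$; see [9], Proposition 4.

Next we remove the product form. The *signature* of $\mathbf t$ is the multiset of its clade sizes. It was observed in [9] that the signature is a sufficient statistic for Gibbs trees, and we ask for a converse. We say that

- a binary model has *sufficient signature* if $\mathbb P(T_n=\mathbf t)$ depends on $\mathbf t\in\mathbb B_n$ only through its signature;
- a model has *independent clades* if, for all large $n$ and all $A\subseteq[n]$, the trees $T_A$ and $T_n/A$ are conditionally independent given $A\in T_n$;
- a model is *shallow* if $D_n/\sqrt n\to0$ in probability along some subsequence.

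The signature of a binary tree reveals the sizes of the two children of the root, so we must expect some freedom in the first split. For $\beta\in[-2,\infty]$ and $x\in[1/2,1]$, define the *$(\beta,x)$-model* as follows. Divide $[n]$ into two sets by independent tosses of a coin with bias $x$. Put independent beta-splitting trees on the non-empty sets, and add the clade $[n]$. For $x=1$ this is the beta-splitting model itself.

**Theorem 3.** (i) *A binary model has sufficient signature and independent clades if and only if it is a mixture of $(\beta,x)$-models with a single value of $\beta\in[-2,\infty]$. The binary Markovian models with sufficient signature are exactly the beta-splitting models, $\beta\in[-2,\infty]$.*

(ii) *A binary model has sufficient signature and is shallow if and only if it is a mixture of $(\beta,x)$-models over $(\beta,x)\in(-3/2,\infty]\times[1/2,1]$.*

(iii) *The formula*

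$$\mathbb P(T_n=\mathbf t)=\frac{1}{2^{n-1}n!}\sum_{A\in\mathbf t}\#A,\qquad\mathbf t\in\mathbb B_n,\tag{4}$$

*defines a model with sufficient signature and $\mathbb ED_n\le2\sqrt{2n}$ that is not a mixture of $(\beta,x)$-models.*

Part (ii) assumes neither independence nor a formula for the probabilities. It is a counterpart for trees of the theorem of Diaconis and Freedman [3] on mixtures of Markov chains, with shallowness in the role of recurrence. Part (iii) shows that sufficiency alone does not give the conclusion, and that the depth condition is of the best possible order. We do not classify the models with sufficient signature that fall outside (i) and (ii).

Section 2 shows that independent clades force the Markov property below the root. Section 3 proves Theorem 2 and Theorem 3(i). Parts (ii) and (iii) are proved in Sections 4 and 5. Section 6 removes the Markov assumption from the multifurcating theorem of [9].

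## 2. Independent clades and the Markov property

Trees in this section need not be binary. For a finite set $A$ with $\#A\ge2$, put

$$\overline A=A\cup\{i\notin A: A\notin T_{A\cup\{i\}}\}.$$

For finite $B\supseteq A$, the smallest clade of $T_B$ containing $A$ is $\overline A\cap B$. In particular, any two sets of the form $\overline A$ are nested or disjoint. Given $T_A$, the events $\{i\in\overline A\}$, $i\notin A$, are exchangeable. If $X_A$ is their limiting frequency, de Finetti's theorem gives

$$\mathbb P(A\in T_B,\ T_A=\mathbf s)=\mathbb E\big[(1-X_A)^{\#B-\#A};\ T_A=\mathbf s\big].\tag{5}$$

A tree on $[n]$ has at most $n/2$ clades of size two. Hence $\mathbb P(\{1,2\}\in T_n)\to0$, and so $X_{\{1,2\}}>0$ almost surely.

**Lemma 4.** (i) *If $\mathbb P(\{1,2\}\in T_3)>0$, then $\mathbb P([m]\in T_n)>0$ for all $m\le n$.*

(ii) *If*

$$\mathbb P(\{1,2\},\{3,4\}\in T_5)>0,\tag{6}$$

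*then $\mathbb P(A,A'\in T_n)>0$ for all disjoint $A,A'\subseteq[n]$ of size at least two.*

(iii) *If $T_4$ is a comb with positive probability, then $\mathbb P([m-1],[m]\in T_n)>0$ for $3\le m\le n$.*

**Proof.** For (ii), condition on $\{1,2\},\{3,4\}\in T_4$. Color each $i\ge5$ according to whether it lies in $\overline{\{1,2\}}$, in $\overline{\{3,4\}}$, or in neither. The colors are exchangeable, hence conditionally i.i.d. The first two have positive frequency almost surely, and by (6) the third has positive frequency with positive probability. So every finite pattern of colors has positive probability, and relabeling gives (ii).

For (i), argue in the same way with $\overline{\{1,2\}}$ and its complement. For (iii), condition on $\{1,2\}\in T_3$, and place $4,\dots,m$ in $\overline{\{1,2\}}$ and $m+1,\dots,n$ outside $\overline{\{1,2,3\}}$. □

Let $\rho$ be the partition probability function of an exchangeable partition of $\mathbb N$ (see [11]), and let $p$ be the rule of a Markovian model. The *$(\rho,p)$-model* partitions $[n]$ according to $\rho$, puts independent $p$-trees on the blocks, and adds the clade $[n]$. This construction commutes with restriction, so it defines a model. Its law is

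$$\mathbb P(T_n=\mathbf t)=q(n_1,\dots,n_k)\prod_{A\in\mathbf t:\,2\le\#A<n}p(\#A_1,\dots,\#A_{k_A}),\tag{7}$$

where $n_1,\dots,n_k$ are the sizes of the children of the root and

$$q(n_1,\dots,n_k)=\rho(n_1,\dots,n_k)+\rho(n)p(n_1,\dots,n_k).\tag{8}$$

**Theorem 5.** *Every $(\rho,p)$-model has independent clades. Conversely, a model with independent clades that is binary or satisfies (6) is a $(\rho,p)$-model.*

**Proof.** The first assertion follows from (7). If a binary model violates (6), then $T_5$, and hence every $T_n$, is almost surely a comb, and the comb is Markovian. So assume (6), and let the independence hold for $n\ge n_0$. Let $L_{n,k}$ be the law of $T_k$ given $[k]\in T_n$, which is defined by Lemma 4(i).

We will use the following consequence of independence. Let $A_1,\dots,A_r$ be disjoint, and let $F$ be an event that, for each $i$, implies $A_i\in T_n$ and is then determined by $T_n/A_i$. Given $F$, the subtrees $T_{A_i}$ are independent with laws $L_{n,\#A_i}$, up to relabeling. To see this, apply the hypothesis to each $A_i$ in turn.

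*Step 1: small clades.* Let $k\ge2$ and $n\ge\max(n_0,2k)$, and take disjoint $A,A'\subseteq[n]$ of size $k$. The event $\{A,A'\in T_n\}$ is the disjoint union of three events:

- $A\cup\{n+1\}$ and $A'$ are clades of $T_{n+1}$;
- $A$ and $A'\cup\{n+1\}$ are clades of $T_{n+1}$;
- $A$ and $A'$ are clades of $T_{n+1}$, but neither enlarged set is.

The first two have the same conditional probability $c$, and $c>0$ by Lemma 4(ii). Fix a tree $\mathbf s$ on $[k]$. Let $x=L_{n+1,k}(\mathbf s)$, and let $y$ be the probability that a tree with law $L_{n+1,k+1}$ restricts to $\mathbf s$. Computing the conditional probability that $T_A$ is a copy of $\mathbf s$, and then that both $T_A$ and $T_{A'}$ are, we get

$$L_{n,k}(\mathbf s)=x+c(y-x),\qquad L_{n,k}(\mathbf s)^2=x^2+2cx(y-x).$$

Thus $c^2(y-x)^2=0$, and $L_{n,k}(\mathbf s)=x=y$. It follows that $L_{n,k}$ equals a fixed law $P_k$ for all large $n$, and that the laws $P_k$ are consistent.

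*Step 2: all proper clades.* Consider the finite signed measure

$$\mu(\mathrm du)=\mathbb E\big[\mathbf 1\{T_k=\mathbf s\}-P_k(\mathbf s);\ 1-X_{[k]}\in\mathrm du\big]$$

on $[0,1]$. By (5) and Step 1, its moments of all orders $r\ge r_0$ vanish, for some $r_0$. Polynomials are dense in $C[0,1]$, so $u^{r_0}\mu(\mathrm du)=0$, and $\mu$ vanishes on $(0,1]$. Therefore $L_{n,k}=P_k$ for every $n>k$. Since $X_{[k]}<1$ is almost surely equivalent to $\overline{[k]}\ne\mathbb N$, we also obtain

$$\mathbb P\big(T_k=\mathbf s,\ \overline{[k]}\neq\mathbb N\big)=P_k(\mathbf s)\,\mathbb P\big(\overline{[k]}\ne\mathbb N\big).\tag{9}$$

Now condition $T_n$, $n\ge n_0$, on having the clade $[k]$ with children $A_1,\dots,A_r$. The subtrees on these children are independent with laws $P_{\#A_i}$. Taking $k<n$ shows that $(P_k)$ is Markovian, with some rule $p$. Taking $k=n$ gives (7), where $q$ is the law of the partition at the root.

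*Step 3: the root.* Write $i\sim j$ if $i=j$ or $\overline{\{i,j\}}\ne\mathbb N$. This is an equivalence relation, because $\overline{\{i,j\}}$ and $\overline{\{j,l\}}$ are nested. Its classes form an exchangeable partition $\Pi$, with probability function $\rho$, say.

If $i$ and $j$ lie in the same child of the root of $T_n$, then $i\sim j$. Otherwise $\overline{\{i,j\}}=\overline{[n]}$. So the restriction of $\Pi$ to $[n]$ is the root partition of $T_n$ when $\overline{[n]}=\mathbb N$, and has one block otherwise. Together with (9), this gives (8). The model therefore agrees with the $(\rho,p)$-model for $n\ge n_0$, and by consistency for all $n$. □

By Kingman's paintbox theorem [11], an exchangeable partition with at most two blocks is a mixture of coin-tossing partitions. In a binary $(\rho,p)$-model, $\rho$ is of this kind, and in particular $\rho(n)>0$ for all $n$.

## 3. Gibbs weights and sufficiency of the signature

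With Section 6 in mind, we let the weights depend also on the number of children:

$$\mathbb P(T_n=\mathbf t)=\prod_{A\in\mathbf t:\#A\ge2}\psi_n(\#A,k_A),\qquad \psi_n(m,k)\ge0.\tag{10}$$

**Proposition 6.** *Suppose that $T_4$ is a comb with positive probability. Then (10) holds for all large $n$ if and only if $T$ is a $(\rho,p)$-model with*

$$\rho(n_1,\dots,n_k)=u_{n,k}\prod_{i=1}^kw_\alpha(n_i),\qquad p(n_1,\dots,n_k)=v_{n,k}\prod_{i=1}^kw_\alpha(n_i),\tag{11}$$

*where $n=n_1+\dots+n_k$, for some arrays $u,v$ and a common $\alpha\in[-\infty,1)$.*

**Proof.** Given (11), formula (7) is (10) with $\psi_n(m,k)=v_{m,k}w_\alpha(m)$ for $m<n$ and $\psi_n(n,k)=u_{n,k}+\rho(n)v_{n,k}$.

Conversely, assume (10), and let $n$ be large. Lemma 4(iii) gives $\psi_n(m,2)>0$ for $2\le m\le n$. So every binary tree has positive probability, and (6) holds. The product form gives independent clades, and Theorem 5 shows that $T$ is a $(\rho,p)$-model.

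Let $w_n(m)>0$ be the sum of the products in (10), with weights $\psi_n$, over all trees on $[m]$, so that $w_n(1)=1$. A clade of $T_n$ of size $m$ splits into specified blocks of sizes $m_1,\dots,m_k$ with conditional probability

$$\frac{\psi_n(m,k)}{w_n(m)}\prod_{i=1}^kw_n(m_i).\tag{12}$$

This equals $p(m_1,\dots,m_k)$ if $m<n$, and $q(m_1,\dots,m_k)$ if $m=n$.

Put $W_j=p(j+1,1)/p(j,2)$ and $w(j)=W_1\cdots W_{j-1}$. By (12), we have $w_n(j+1)/w_n(j)=w_n(2)W_j$ for $j+2<n$. Hence, for some $b_n>0$,

$$w_n(j)=b_n^{j-1}w(j),\qquad j\le n-2.\tag{13}$$

Taking $n>m$ in (12) now shows that $p(m_1,\dots,m_k)=v_{m,k}\prod_i w(m_i)$, with $v_{m,2}>0$.

The next step is the argument of Kerov [8] and Gnedin and Pitman [5], also used in [9]. For $i+j=m$, equation (2) reads

$$v_{m,2}(1-p(m,1))=v_{m+1,2}(W_i+W_j)+v_{m+1,3}.$$

So $W_i+W_j$ depends only on $i+j$, and $(W_j)$ is a positive arithmetic progression. After rescaling $W$, and with it $b_n$ and $v$, we have $w=w_\alpha$.

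It remains to treat $\rho$. By (8), (12) and (13), it has the form (11) for large $n$ on all partitions with blocks of size at most $n-2$. Put $e_n=\rho(n-1,1)-u_{n,2}w(n-1)$. The addition rule

$$\rho(i,j)=\rho(i+1,j)+\rho(i,j+1)+\rho(i,j,1)$$

at $(n-2,2)$ gives $u_{n,2}=(W_{n-2}+W_2)u_{n+1,2}+u_{n+1,3}$. Since $W_{n-2}+W_2=W_{n-1}+W_1$, the same rule at $(n-1,1)$ then gives $e_n=e_{n+1}$. On the other hand,

$$e_n=\rho(n-1,1)-\rho(n-2,2)\,W_{n-2}/W_1\longrightarrow0,$$

because $\rho(n-1,1)\le1/n$, $\rho(n-2,2)\le1/\binom n2$ and $W_{n-2}=O(n)$. Thus $e_n=0$.

With $u_{n,1}=\rho(n)/w(n)$, we have (11) for all large $n$. The addition rule carries this form down to all $n$, since $\sum_iW_{n_i}$ depends only on $n$ and $k$. □

**Proof of Theorem 2.** The beta-splitting models have the form (3). Conversely, (3) is a case of (10) with $\psi_n(m,k)=0$ for $k\ge3$. Every binary tree with five leaves restricts to a comb on some four of them, so Proposition 6 applies. By (8) and (11), both $p$ and $q$ are probability distributions on the two-block partitions of $[n]$, proportional to $w_\alpha(i)w_\alpha(j)$. Hence $q=p$, and $T$ is beta-splitting with $\beta=-1-\alpha$. □

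We now show that sufficiency can replace the product form. For use in Section 4, we allow $(\rho,p)$ to be random.

**Proposition 7.** *A mixture of binary $(\rho,p)$-models has sufficient signature if and only if, almost surely, $p$ is a beta-splitting rule with $\beta\in[-2,\infty]$.*

**Proof.** The signature determines the sizes $i\ge j$ of the children of the root, since $i$ is the largest size below $n$. If $\beta>-2$, then (7) is $q(i,j)/p(i,j)$ times a product of the form (3), so it depends only on the signature. If $\beta=-2$, then (7) is a function of $(i,j)$ times the indicator that both subtrees are combs. They are combs exactly when the number of clades of size two is $\mathbf 1\{i\ge2\}+\mathbf 1\{j\ge2\}$ (for $n\ge3$). This proves sufficiency, which is preserved by mixing.

For the converse, fix $i,j\ge1$. Three clades of sizes $i+j+1$, $i+j+3$ and $i+j+2$ can be split in either of the ways

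$$(i,j+1),\ (i+1,j+2),\ (i+2,j)\qquad\text{or}\qquad(i+1,j),\ (i+2,j+1),\ (i,j+2),$$

and the six children have the same multiset of sizes in both. (This is the hexagon configuration familiar from web geometry.) Put

$$H=p(i,j+1)p(i+1,j+2)p(i+2,j)-p(i+1,j)p(i+2,j+1)p(i,j+2).$$

Take a binary tree with six disjoint clades forming two such triples. Split each triple in either way, and put combs on the children. The four resulting trees have the same signature. By (7), the alternating sum of their probabilities is

$$0=\mathbb E[CH^2],$$

where $C\ge0$ is the product of the factors common to the four trees. Unless $p$ is the comb rule, $C>0$ by Proposition 1(i), (8) and $\rho(n)>0$. So almost surely either $p$ is the comb rule, or $p$ is positive and $H=0$ for all $i,j$.

In the second case, put $r(i,j)=p(i+1,j)/p(i,j+1)$. Then $H=0$ becomes

$$r(i,j)\,r(i+1,j+1)=r(i+1,j)\,r(i,j+1).$$

As $r(1,1)=1$ and $r(1,j)=1/r(j,1)$, it follows that $r(i,j)=r(i,1)/r(j,1)$. With $w(i)=\prod_{l<i}r(l,1)$, the quotient $p(i,j)/(w(i)w(j))$ therefore depends only on $i+j$. Proposition 1(ii) completes the proof. □

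**Proof of Theorem 3(i).** Combine Theorem 5, the remark following it, and Proposition 7. A Markovian model is the case in which $\rho$ is the one-block partition. □

## 4. A de Finetti theorem for shallow trees

In this section, $T$ is a binary model with sufficient signature. For $\mathbf s\in\mathbb B_k$, $k\ge2$, and $V\subseteq[N]$, let $h_{\mathbf s}(V)$ be the proportion of injections $[k]\to V$ that carry $\mathbf s$ to the restriction of $T_N$ to their range. Set $h_{\mathbf s}(V)=0$ if $\#V<k$. For disjoint clades $U,V$, we regard $T_N/(U,V)=(T_N/U)/V$ as a binary tree whose leaves are $U$, $V$ and the remaining singletons.

Exchanging two disjoint subtrees of equal size preserves the signature. Consistency turns this into an identity for subtrees of different sizes.

**Lemma 8.** *Let $U,V\subseteq[N]$ be disjoint sets of size at least $k$. Let $\mathbf e$ be a binary tree whose leaves are $U$, $V$ and the remaining singletons, and let $\mathbf e^*$ be the tree in which $U$ and $V$ have traded places. Then*

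$$\mathbb E\big[h_{\mathbf s}(U)-h_{\mathbf s}(V);\ T_N/(U,V)=\mathbf e\big]=\mathbb E\big[h_{\mathbf s}(U)-h_{\mathbf s}(V);\ T_N/(U,V)=\mathbf e^*\big],$$

*where both events include the requirement $U,V\in T_N$.*

**Proof.** By exchangeability, the left side depends only on $a=\#U$, $b=\#V$ and the shape $\mathbf c$ of $\mathbf e$, with the positions of $U$ and $V$ marked in this order. Call it $g_{\mathbf c}(a,b)$. The right side is then $-g_{\mathbf c}(b,a)$. Sufficiency gives $g_{\mathbf c}(a,a)=0$.

In computing $g_{\mathbf c}$, we may replace $h_{\mathbf s}(U)$ by the indicator that the $k$ smallest elements of $U$, in increasing order, span a copy of $\mathbf s$. The same holds for $V$. These indicators are unaffected when the leaf $N+1$ is added. The new leaf attaches within the subtree on $U$ or to the edge joining $U$ to its parent, or does the same for $V$, or attaches to another edge of $\mathbf e$ (including an edge above the root). Consistency therefore gives

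$$g_{\mathbf c}(a,b)=g_{\mathbf c}(a+1,b)+g_{\mathbf c}(a,b+1)+\sum_{\mathbf c'}g_{\mathbf c'}(a,b),$$

where the list of shapes $\mathbf c'$ depends only on $\mathbf c$.

The symmetric function $G_{\mathbf c}(a,b)=g_{\mathbf c}(a,b)+g_{\mathbf c}(b,a)$ satisfies the same recursion and vanishes for $a=b$. Taking $a=b$ in the recursion gives $G_{\mathbf c}(a+1,a)=0$. Solving it for $G_{\mathbf c}(a+1,b)$ then gives $G_{\mathbf c}(a,b)=0$ for all $a\ge b\ge k$, by induction on $a-b$, simultaneously for all $\mathbf c$. □

We will apply this to a large clade $U$ and to order $N$ choices of a small clade $V$. After the exchange, the pair is in a position that occurs at most of order $D_N^2$ times in the tree. This is the source of the threshold $\sqrt N$.

From now on, let $T$ be shallow. All limits are taken along a sequence of $N$ for which there are integers $d=d_N\ge1$ with

$$d=o(\sqrt N),\qquad \mathbb P(D_N>d)\to0.\tag{14}$$

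We need an average of $h_{\mathbf s}$ over clades, with weights whose total does not depend on the shape of the tree. Put $\phi_k(j)=\max(j-2k,0)$. Whenever a clade has children of sizes $i\ge j$, give the weight

$$\phi_k(i+j)-\phi_k(i)-\phi_k(j)\in[0,2k]$$

to the larger child and zero to the smaller, sharing it equally if $i=j$. The root has weight zero. The resulting weight $\omega_k(V)$ vanishes unless $\#V>k$. By telescoping, the clades strictly inside a clade $C$ have total weight $\phi_k(\#C)$. For $R\subseteq[N]$ and $\mathbf s\in\mathbb B_k$, define

$$Y_{\mathbf s}(R)=\frac1N\sum_{V\in T_N:\,V\subseteq R}\omega_k(V)h_{\mathbf s}(V)\in[0,1],\qquad Q_N(\mathbf s)=Y_{\mathbf s}([N]).$$

For a non-empty set $J$ and $i\notin J$, let $U(i,J)$ be the largest clade of $T_N$ that contains $i$ and avoids $J$. Its sibling meets $J$. Fix $m$. We call $U(i,J)$ a *sampled clade* if $J\cup\{i\}\subseteq[m]$.

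A clade is *good* if it avoids $[m]$, has depth at most $d$, and has size at most $N^{3/4}$. The expected number of clades that are not good is at most

$$2N\,\mathbb P(D_N>d)+m(d+1)+N^{1/4}(d+1)=o(N).\tag{15}$$

Indeed, clades of depth greater than $d$ are at most twice as numerous as leaves of such depth, and clades of equal depth are disjoint.

Finally, a function $\eta=\eta_N(T_N)$ is *stable for* a sampled clade $U$ if

- it is bounded uniformly in $N$;
- it is unchanged when the subtree on $U$ is altered;
- it changes by $o(1)$, uniformly, when the subtree on one good clade is altered.

Sums and products of stable functions are stable.

**Lemma 9.** *Let $U$ and $U'$ be sampled clades that are either identical or always disjoint, and let $R=[N]\setminus(U\cup U')$. Then $\#R/N$ and each $Y_{\mathbf s}(R)$ are stable for $U$. For every $\eta$ that is stable for $U$,*

$$\mathbb E\Big[\eta\Big(\frac{\#R}N\,h_{\mathbf s}(U)-Y_{\mathbf s}(R)\Big)\Big]\to0 .$$

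**Proof.** Altering the subtree on $U$ changes neither $R$ nor $Y_{\mathbf s}(R)$. Altering the subtree on a good clade $V$ preserves every clade that meets $[m]$, and hence preserves $R$. In $Y_{\mathbf s}(R)$, it affects only the $O(N^{3/4}+d)$ terms indexed by clades contained in $V$ or containing $V$. This proves stability.

Write $U=U(i,J)$. At most $md$ clades of depth at most $d$ have a sibling that meets $J$. So at most $kmd$ leaves $l\notin J$ of depth at most $d$ satisfy $\#U(l,J)<k$. By exchangeability,

$$\mathbb P(\#U<k)\le\mathbb P(D_N>d)+\frac{kmd}{N-m}\to0.\tag{16}$$

A clade not contained in $R$ either lies strictly inside $U$ or $U'$, or contains one of them. Those of the first kind have total weight $\#(U\cup U')+O(1)$, and those of the second kind are not good. By (15), $N^{-1}\sum_{V\subseteq R}\omega_k(V)-\#R/N\to0$ in $L^1$. It is thus enough to prove that

$$\frac1N\,\mathbb E\sum_{V\in T_N:\,V\subseteq R}\eta\,\omega_k(V)\big(h_{\mathbf s}(U)-h_{\mathbf s}(V)\big)\to0.$$

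We make three changes to this expression, each at a cost of $o(1)$. By (15), we keep only good $V$. By (14) and (16), we restrict to the event that $U$ has size at least $k$ and depth at most $d$. By stability, in the term indexed by $V$ we evaluate $\eta$ after replacing the subtree on $V$ by a fixed comb.

The coefficient of $h_{\mathbf s}(U)-h_{\mathbf s}(V)$ now depends on neither of the two subtrees. So the expression has become

$$\frac1N\,\mathbb E\sum_{(C,V)}\xi\big(C,V,T_N/(C,V)\big)\big(h_{\mathbf s}(C)-h_{\mathbf s}(V)\big).\tag{17}$$

The sum is over ordered pairs of disjoint clades of size at least $k$. The function $\xi(C,V,\mathbf e)$ is deterministic and uniformly bounded. It vanishes unless $i\in C$, both $C$ and $V$ avoid $J$, both have depth at most $d$ in $\mathbf e$, and the sibling of $C$ in $\mathbf e$ meets $J$.

By Lemma 8, (17) is unchanged if $\xi(C,V,\mathbf e)$ is replaced by $\xi(C,V,\mathbf e^*)$. Consider a pair that contributes after this replacement. The clade $C$ contains $i$ and has depth at most $d$, which leaves at most $d$ choices. The clade $V$ has depth at most $d$, and now it is the sibling of $V$ that meets $J$, since the exchange moves no point of $J$. This leaves at most $md$ choices. Hence (17) is $O(d^2/N)$, which tends to zero by (14). □

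The next lemma shows that the average outside a sampled clade agrees with the average over the whole tree.

**Lemma 10.** *Let $U=U(1,J)$ and $z=1-\#U/N$. Then $Y_{\mathbf s}([N]\setminus U)-zQ_N(\mathbf s)\to0$ in probability. Moreover, $\mathbb P(z\le\delta)\le\delta N/(N-1)$ for all $\delta>0$.*

**Proof.** Choose $j\in J$ and $m\ge\max J$, and let $U^*=U(j,[m]\setminus\{j\})$. Neither of $U$ and $U^*$ contains the other, so they are disjoint. Put $R=[N]\setminus U^*$, $R'=R\setminus U$, $y=\#R/N$ and $y'=\#R'/N$. Then

$$\Theta=y'Y_{\mathbf s}(R)-yY_{\mathbf s}(R')$$

is stable for $U^*$. Two applications of Lemma 9 to $U^*$ give

$$\mathbb E\big[y'\Theta\,(y\,h_{\mathbf s}(U^*)-Y_{\mathbf s}(R))\big]\to0,\qquad \mathbb E\big[y\,\Theta\,(y'h_{\mathbf s}(U^*)-Y_{\mathbf s}(R'))\big]\to0.$$

Subtracting, we get $\mathbb E\Theta^2\to0$.

The $m$ clades $U(l,[m]\setminus\{l\})$ are disjoint and their sizes have the same law, so $\mathbb E\#U^*\le N/m$. The number of clades meeting $U^*$ is at most $2\#U^*$ plus the depth of $j$, and $\mathbb ED_N=o(N)$ by (14). Therefore

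$$\limsup_N\mathbb E\big|zQ_N(\mathbf s)-Y_{\mathbf s}([N]\setminus U)-\Theta\big|\le C_k/m,$$

with $C_k$ depending only on $k$. Letting $m\to\infty$ proves the first claim.

The sets $[N]\setminus U(1,\{l\})$, $l\ne1$, are nested, and each contains its own $l$. So at most $\delta N$ values of $l$ give a set of size at most $\delta N$. The second claim follows by exchangeability, since $U\subseteq U(1,\{j\})$. □

**Proof of Theorem 3(ii).** Let $T$ be shallow with sufficient signature. Fix $2\le k<n$, a tree $\mathbf s\in\mathbb B_k$, and an event $F=\{[k]\in T_n,\ T_n/[k]=\mathbf e\}$. Take $m=n$, $U=U(1,[n]\setminus[k])$, $R=[N]\setminus U$ and $z=\#R/N$.

We have $[k]\in T_n$ exactly when $[k]\subseteq U$, and in that case $T_n/[k]$ is determined by $T_N/U$. Altering the subtree on a good clade does not change $T_n$. So $\mathbf 1_F$ is stable for $U$.

Write $Y(R)$ for the array of all $Y_{\mathbf s'}(R)$, indexed by trees $\mathbf s'$ of all sizes. Let $f$ be a bounded Lipschitz function of finitely many coordinates, and let $\delta>0$. Then

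$$\eta=\mathbf 1_F\,\mathbf 1\{z>\delta\}\,z^{-1}f\big(Y(R)/z\big)$$

is stable for $U$, and Lemma 9 gives

$$\mathbb E\big[\mathbf 1_F\,\mathbf 1\{z>\delta\}\,f(Y(R)/z)\,\big(h_{\mathbf s}(U)-Y_{\mathbf s}(R)/z\big)\big]\to0.$$

Given $U$ and $T_N/U$, the subtree on $U$ is exchangeable, so $h_{\mathbf s}(U)$ may be replaced here by $\mathbf 1\{T_k=\mathbf s\}$. Applying Lemma 10 and then letting $\delta\downarrow0$, we obtain

$$\mathbb E\big[\mathbf 1_F\,f(Q_N)\,\big(\mathbf 1\{T_k=\mathbf s\}-Q_N(\mathbf s)\big)\big]\to0.\tag{18}$$

The pairs $(T,Q_N)$ take values in a compact metrizable space. Along a further subsequence they converge in law to a pair $(T,Q)$. Since $Q_N$ is invariant under relabeling of $[N]$, the sequence $T$ is conditionally exchangeable given $Q$. Passing to the limit in (18) gives

$$\mathbb P(F,\ T_k=\mathbf s\mid Q)=Q(\mathbf s)\,\mathbb P(F\mid Q)$$

almost surely, simultaneously for the countably many choices of $k,n,\mathbf s,\mathbf e$. Thus, given $Q$, the sequence $T$ is a binary model with independent clades. By Theorem 5 and Proposition 7, $T$ is a mixture of $(\beta,x)$-models.

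Every such mixture has sufficient signature, so it remains to decide which of them are shallow. In the $(\beta,x)$-model, the block containing 1 has a positive limiting frequency, and $D_N$ is within one of the depth of leaf 1 in the tree on that block. By Proposition 1(iii), $D_N/\sqrt N\to0$ in probability if $\beta>-3/2$. If $\beta\le-3/2$, it converges in law to a limit with values in $(0,\infty]$. By dominated convergence, a mixture is shallow exactly when $\beta>-3/2$ almost surely. □

Sufficiency entered Lemmas 8–10 only through exchanges of disjoint subtrees of equal size. So every shallow binary model that is invariant under these exchanges is a mixture of $(\rho,p)$-models.

## 5. An additive model at depth $\sqrt n$

Put $S(\mathbf t)=\sum_{A\in\mathbf t}\#A$. This is $n$ plus the sum of the leaf depths, the latter being Sackin's index. Formula (4) biases the uniform tree by $S$. Its normalization is equivalent to the known mean of Sackin's index [10], and also follows from the calculation below.

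**Proof of Theorem 3(iii).** As in Rémy's growth procedure [12], the $2n-1$ extensions $\mathbf t^+\in\mathbb B_{n+1}$ of $\mathbf t\in\mathbb B_n$ arise by making $n+1$ the sibling of a clade $C$. This increases $S$ by $\operatorname{depth}(C)+\#C+2$. Counting nested pairs of clades gives

$$\sum_{C\in\mathbf t}\operatorname{depth}(C)=\sum_{A\in\mathbf t}(2\#A-2)=2S(\mathbf t)-2(2n-1).$$

Hence $\sum_{\mathbf t^+}S(\mathbf t^+)=(2n+2)S(\mathbf t)$. Since $S=1$ for $n=1$, formula (4) defines consistent probability distributions. They depend only on the signature.

Let $\mathbb E_0$ refer to the uniform model, and put $M_n=D_n+1$. In that model, $M_n$ increases by one at the next step with conditional probability $M_n/(2n-1)$. By induction,

$$\mathbb E_0M_n=\prod_{j=1}^{n-1}\frac{2j}{2j-1}\ge\sqrt{2n-1},\qquad \mathbb E_0[M_n(M_n+1)]=2(2n-1).$$

Now $S(T_n)/n$ is the conditional mean of $M_n$ given the shape of $T_n$. So, under (4), Jensen's inequality yields

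$$\mathbb EM_n=\frac{\mathbb E_0[(S/n)^2]}{\mathbb E_0[S/n]}\le\frac{\mathbb E_0M_n^2}{\mathbb E_0M_n}\le2\sqrt{2n-1}.$$

Finally, let $f(\mathbf s,\mathbf s')$ be the probability that the root of $T_8$ has children $\{1,\dots,4\}$ and $\{5,\dots,8\}$, carrying copies of $\mathbf s,\mathbf s'\in\mathbb B_4$. In a $(\rho,p)$-model, this is $q(4,4)P_4(\mathbf s)P_4(\mathbf s')$. By the Cauchy–Schwarz inequality, every mixture of such models satisfies

$$f(\mathbf s,\mathbf s')^2\le f(\mathbf s,\mathbf s)f(\mathbf s',\mathbf s').$$

Under (4), $f(\mathbf s,\mathbf s')$ is proportional to $8+S(\mathbf s)+S(\mathbf s')$. A comb on four leaves has $S=13$, and a balanced tree has $S=12$. Since $33^2>34\cdot32$, the inequality fails. □

## 6. Multifurcating Gibbs trees

Theorem 8 of [9] identifies the Markovian models with rules of the form

$$p(n_1,\dots,n_k)=\frac{a(k)}{Z(n)}\prod_{i=1}^kw(n_i).\tag{19}$$

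Apart from the star, they are the *Ewens–Pitman models*. These have $w=w_\alpha$ and $a(k)=\prod_{j=2}^{k-1}(\theta+j\alpha)$, where either $0\le\alpha<1$ and $\theta\ge-2\alpha$, or $\alpha<0$ and $\theta=-r\alpha$ for an integer $r\ge2$. In the limiting case $\alpha=-\infty$, one takes $a(k)=\prod_{j=2}^{k-1}(r-j)$.

Without the Markov assumption, the only new possibility is that the whole tree is a star with some probability.

**Theorem 11.** *A model satisfies, for all sufficiently large $n$,*

$$\mathbb P(T_n=\mathbf t)=\prod_{A\in\mathbf t:\#A\ge2}\psi_n(\#A)\,a_n(k_A)\tag{20}$$

*for some non-negative weights $\psi_n,a_n$ if and only if its law is a convex combination of the star and a single Ewens–Pitman model.*

**Proof.** The star and the Ewens–Pitman models have the form (20). The weight $a_n(n)$ occurs only in the star, so adjusting $a_n(n)$ and $\psi_n(n)$ produces every convex combination.

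Conversely, assume (20), and suppose that $T$ is not almost surely a star. Then Lemma 4(i) applies and gives $a_n(2)>0$ and $\psi_n(m)>0$ for $2\le m\le n$. So all binary trees have positive probability, and Proposition 6 applies. In its notation, (12) and (13) give, for large $n$,

$$\frac{v_{m,k}}{v_{m,2}}=\frac{a_n(k)}{a_n(2)}\,b_n^{2-k},\qquad 2\le k\le m<n.$$

The left side is therefore independent of $m$. So $p$ has the form (19), and is an Ewens–Pitman rule. Let $P_n$ be the law of its tree on $[n]$.

By (8) and (11), $q(n_1,\dots,n_k)=\tilde v_{n,k}\prod_i w_\alpha(n_i)$ for some array $\tilde v$. Applying (12) and (13) to partitions with blocks of size at most $n-2$ shows that $\tilde v_{n,k}/\tilde v_{n,2}$ equals the same ratio, for $k<n$. Hence there is a constant $c_n$ such that $\mathbb P(T_n=\mathbf t)=c_nP_n(\mathbf t)$ for every tree $\mathbf t$ other than the star. No extension of such a tree is a star, so consistency shows that $c_n$ equals a constant $c$ for large $n$.

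For an Ewens–Pitman rule on $[n]$, we have $p(1,\dots,1)=O(n)\,p(2,1,\dots,1)$, while $\binom n2p(2,1,\dots,1)\le1$. The $P_n$-probability of the star thus tends to zero, which forces $c\le1$. The remaining mass $1-c$ is carried by the star. □
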